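\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\allowdisplaybreaks[4]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\I}{\sqrt{-1}}
\newcommand{\ee}{\mathrm e}
\newcommand{\bg}{\mathbf g}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\smin}{\operatorname{min}_\delta}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Rigidity on CR manifolds with torsion]{The sharp range of rigidity for semilinear subelliptic equations on CR manifolds with torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32V20; Secondary 35J61, 35H20}
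\keywords{Webster torsion, Jerison--Lee identity, CR Lichnerowicz condition, Folland--Stein inequality}

\begin{document}
\begin{abstract}
Ma, Ou and Wu proved that on a closed torsion-free pseudohermitian manifold of dimension $2n+1$ with $\Ric\geqslant n+1$, positive solutions of $\Delta u-\lambda u+u^\alpha=0$ are constant when $1<\alpha<\frac{n+2}{n}$ and $(\alpha-1)\lambda\leqslant\frac n2$. We extend this theorem to manifolds with torsion, for the same $\alpha$ and $\lambda$ and with no assumption on derivatives of the torsion. The curvature hypothesis of the CR Lichnerowicz theorem suffices if and only if $\alpha\leqslant Q(Q+2)/(Q-1)^2$, where $Q=2n+2$. Above this exponent we construct counterexamples on spheres for every $\lambda>0$. An explicit quadratic torsion term in the hypothesis restores rigidity for all subcritical exponents, and no such term does so at the critical exponent. Sharp Folland--Stein inequalities follow. In dimension three the CR Paneitz operator is assumed nonnegative.
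\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Throughout, $(M^{2n+1},\theta)$ is a closed, connected, strictly pseudoconvex pseudohermitian manifold with Reeb field $T$. We keep the normalization of \cite{MOW}. In a local unitary frame $\{Z_i\}_{i=1}^n$ of $T^{(1,0)}M$ one has $\mathrm d\theta=2\I\,\theta^i\wedge\theta^{\bar i}$. Repeated indices are summed. Indices on a function, or after a comma, denote Tanaka--Webster derivatives, with $0$ standing for $T$. The Ricci and torsion tensors are $\Ric(Z_i,Z_j)=R_{i\bar j}$ and $\Tor(Z_i,Z_j)=A_{ij}$. For real $\varphi$ we write $\Delta\varphi=\Re\varphi_{i\bar i}$ and $|\nabla\varphi|^2=\varphi_i\varphi_{\bar i}$. We shall use the following commutation rules \cite{Lee}:
\begin{equation}\label{comm}
\begin{gathered}
\varphi_{ij}=\varphi_{ji},\qquad \varphi_{i\bar j}-\varphi_{\bar ji}=2\I\,\delta_{ij}\varphi_0,\qquad \varphi_{0j}-\varphi_{j0}=A_{jk}\varphi_{\bar k},\\
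\varphi_{ij\bar i}-\varphi_{i\bar ij}=2\I\,\varphi_{j0}+R_{j\bar k}\varphi_k,\qquad
\varphi_{\bar iji}-\varphi_{\bar iij}=2(n-1)\I A_{jk}\varphi_{\bar k}.
\end{gathered}
\end{equation}
The CR Paneitz operator is
\[
P\varphi=(P_j\varphi)_{,\bar j},\qquad P_j\varphi=\varphi_{\bar kkj}+2n\I A_{jk}\varphi_{\bar k}.
\]
It is real and formally self-adjoint, and it is nonnegative if $n\geqslant2$; see \cite{GL,Tak}. \textbf{When $n=1$ we assume throughout that $P\geqslant0$.} This holds automatically if the torsion vanishes \cite{GL,CCY}, and also if $M$ is embeddable, by a theorem of Takeuchi \cite{Tak}.

Given $\alpha>1$ and $\lambda>0$, we consider smooth positive solutions of
\begin{equation}\label{equ}
\Delta u-\lambda u+u^\alpha=0 .
\end{equation}
Jerison and Lee \cite{JL88} classified them on the standard sphere for $\alpha=\frac{n+2}{n}$, $\lambda=\frac{n^2}{4}$. Wang proved the critical case of the next theorem and conjectured the subcritical case, which was settled by Ma, Ou and Wu.

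\begin{theorem}[\cite{Wang}, \cite{MOW}]\label{known}
Suppose that $\Tor=0$ and $\Ric\geqslant n+1$. Let $1<\alpha\leqslant\frac{n+2}{n}$ and $0<\lambda\leqslant\frac{n}{2(\alpha-1)}$. Then positive solutions of \eqref{equ} are constant, unless $\alpha=\frac{n+2}{n}$, $\lambda=\frac{n^2}{4}$ and $(M,\theta)$ is the standard sphere.
\end{theorem}

The later Liouville theorems known to us also require vanishing torsion. See \cite{CMRW,Zhao} for complete Sasakian manifolds and \cite{Li} for the critical equation on the Heisenberg group. Wang remarks in \cite{Wang} that the terms which the torsion and its divergence add to the Jerison--Lee identity seem too complicated.

The linear theory, on the other hand, allows torsion. For $C\geqslant0$ consider the condition
\begin{equation}\label{H}
\Ric(Z,Z)-2(n+1)|\Tor(Z,Z)|-C\,|\Tor(Z,\cdot)|^2\geqslant(n+1)|Z|^2\quad\forall Z\in T^{(1,0)}M,\tag{$\mathrm H_C$}
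\end{equation}
where $|\Tor(Z,\cdot)|^2=\sum_j|\Tor(Z,Z_j)|^2$. Condition $(\mathrm H_0)$ is the hypothesis of the CR Lichnerowicz theorem of Greenleaf, Li--Luk and Chiu; see \cite{LW} for its corrected form.

\begin{theorem}[\cite{Gr,LL,Chiu}]
Under $(\mathrm H_0)$, the first positive eigenvalue of $-\Delta$ is at least $\frac n2$.
\end{theorem}

In Riemannian geometry the hypothesis of Lichnerowicz gives nonlinear rigidity up to the critical exponent, by the theorem of Bidaut-V\'eron and V\'eron \cite{BVV}. One would therefore expect Theorem \ref{known} to hold under $(\mathrm H_0)$. We determine exactly when it does. Put $Q=2n+2$ and
\[
\alpha_*=\frac{Q(Q+2)}{(Q-1)^2}=\frac{4(n+1)(n+2)}{(2n+1)^2},\qquad
C_{n,\alpha}=\begin{cases}0,&1<\alpha\leqslant\alpha_*,\\[4pt]
\dfrac{12(n+1)^2\alpha}{n+2-n\alpha},&\alpha_*<\alpha<\dfrac{n+2}{n}.\end{cases}
\]
Our main theorem reduces to that of Ma, Ou and Wu when $\Tor=0$.

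\begin{theorem}\label{main}
Let $1<\alpha<\frac{n+2}{n}$ and $0<\lambda\leqslant\frac{n}{2(\alpha-1)}$. If $(M,\theta)$ satisfies \eqref{H} with $C=C_{n,\alpha}$, then every positive solution of \eqref{equ} equals $\lambda^{\frac1{\alpha-1}}$. In particular, $(\mathrm H_0)$ suffices for $\alpha\leqslant\alpha_*$.
\end{theorem}

Beyond $\alpha_*$, condition $(\mathrm H_0)$ gives no rigidity, however small $\lambda$ is.

\begin{theorem}\label{sharp}
Let $n\geqslant1$, $\alpha>\alpha_*$ and $\lambda>0$. There is a smooth strictly pseudoconvex hypersurface $M\subset\mathbb C^{n+1}$, diffeomorphic to $\mathbb S^{2n+1}$, with a contact form satisfying $(\mathrm H_0)$ for which \eqref{equ} has a nonconstant positive solution.
\end{theorem}

At the critical exponent, no value of $C$ is enough.

\begin{theorem}\label{critical}
Let $n\geqslant1$, $\alpha=\frac{n+2}{n}$ and $C\geqslant0$. There are $\lambda\in(0,\frac{n^2}{4})$ and a smooth strictly pseudoconvex hypersurface $M\subset\mathbb C^{n+1}$, diffeomorphic to $\mathbb S^{2n+1}$, with a contact form satisfying \eqref{H} for which \eqref{equ} has a nonconstant positive solution.
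\end{theorem}

These examples are embedded, so they have $P\geqslant0$. Theorem \ref{main} also yields a sharp inequality on the Folland--Stein space $HW^{1,2}(M)$. It is due to Frank and Lieb \cite{FL} on the standard sphere and to \cite{MOW} in the torsion-free case.

\begin{corollary}\label{FS}
Let $2<q<\frac{2Q}{Q-2}$ and assume \eqref{H} with $C=C_{n,q-1}$. Then for real $u\in HW^{1,2}(M)$,
\[
\operatorname{vol}(M)^{1-\frac2q}\Big(\int_M|u|^q\Big)^{\frac2q}\leqslant\frac{4(q-2)}{Q-2}\int_M|\nabla u|^2+\int_Mu^2,
\]
with equality only for constants. For $q\leqslant\alpha_*+1$ only $(\mathrm H_0)$ is needed.
\end{corollary}

\begin{remark}
The exponent $\alpha_*$ first appeared in Xu's Liouville theorem \cite{Xu} for $\Delta u+u^\alpha=0$ on $\mathbb H^n$, which covers $n\geqslant2$ and $1<\alpha<\alpha_*$. There it is a limitation of the method, since Ma and Ou \cite{MO} later reached all subcritical exponents. Theorems \ref{main} and \ref{sharp} show that it is the true threshold once torsion is allowed.
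\end{remark}

\begin{remark}
For $\alpha>\alpha_*$ we do not claim that the value of $C_{n,\alpha}$ is optimal. The solutions in Theorems \ref{sharp} and \ref{critical} are not shown to be minimizers, and we do not determine the largest $q$ for which the inequality in Corollary \ref{FS} follows from $(\mathrm H_0)$.
\end{remark}

We work with the invariant tensors of \cite{MOW}. The new point is to build the third-order tensor from $P_j$, applied to a power of $u$. The reality of $P$ then removes every derivative of the torsion. Section 2 derives two identities in this way, one of the type used by Xu and one of Jerison--Lee type. Section 3 proves Theorem \ref{main} and Corollary \ref{FS}. In Section 4 we reduce $(\mathrm H_0)$, for $U(n)$-invariant structures, to a concavity condition on a surface, and prove Theorem \ref{sharp} by collapsing the surface to an interval. Section 5 proves Theorem \ref{critical} by perturbing the standard sphere.

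\section{Preparations: invariant tensors in the presence of torsion}

In Sections 2 and 3, $u$ is a positive solution of \eqref{equ} with $1<\alpha<\frac{n+2}{n}$. Set
\[
\eta=\frac{n+2}{\alpha}-n\in(0,2),\qquad \mu=\frac{(\alpha-1)\lambda}{n},\qquad f=\frac{\ln u}{n+\eta},\qquad H=\frac{u^{\alpha-1}-\lambda}{n(n+\eta)},
\]
\[
p=|\nabla f|^2,\qquad \rho=p+H,\qquad \tau=\I f_0,\qquad g=\rho-\tau .
\]
Thus $\tau$ is purely imaginary and $\bar g=\rho+\tau$. Equation \eqref{equ} and the definition of $H$ give
\begin{equation}\label{eqf}
f_{i\bar i}+\eta p=-ng,\qquad H_j=\big((2-\eta)H+\mu\big)f_j,\qquad (2-\eta)H+\mu>0 .
\end{equation}
Define
\[
D_{ij}=f_{ij}+(\eta-2)f_if_j,\qquad
E_{i\bar j}=f_{i\bar j}+\eta f_if_{\bar j}+g\delta_{ij}=f_{\bar ji}+\eta f_if_{\bar j}+\bar g\delta_{ij}.
\]
Up to the factor $(n+\eta)u$, these are the second-order invariant tensors of \cite{MOW}. The tensor $E_{i\bar j}$ is Hermitian and trace-free, so it vanishes if $n=1$. We write $\|D\|,\|E\|$ for the norms of these two tensors. Next put
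\begin{gather*}
D_j=D_{ij}f_{\bar i},\qquad E_j=E_{j\bar i}f_i,\qquad B_j=2\I A_{jk}f_{\bar k},\\
F_j=(\bar g)_j+\eta\bar gf_j-B_j,\qquad G_j=D_j+E_j-F_j .
\end{gather*}
Their conjugates are denoted $D_{\bar j}$, $E_{\bar j}$ and so on. Finally let
\begin{gather*}
d=D_jf_{\bar j},\qquad e=E_jf_{\bar j}\in\mathbb R,\qquad a=F_jf_{\bar j},\qquad b=B_jf_{\bar j},\\
\mathscr R=R_{j\bar k}f_kf_{\bar j}+(n+1)b-2(n+1)\mu p .
\end{gather*}
Unlike in the torsion-free case, $\mathscr R$ is complex. Condition \eqref{H} with $Z=f_{\bar j}Z_j$ reads
\begin{equation}\label{R}
\Re\mathscr R\geqslant(n+1)\big(|b|+\Re b\big)+(n+1)(1-2\mu)p+\frac C4|B|^2,\qquad |B|^2=B_jB_{\bar j}.
\end{equation}

\begin{lemma}\label{first}
We have
\begin{align}
p_{\bar j}&=D_{\bar j}+E_{\bar j}+\big(2(1-\eta)p-g\big)f_{\bar j},\label{p}\\
\rho_{\bar j}&=D_{\bar j}+E_{\bar j}+\big(\bar g-\eta\rho-\eta p+\mu\big)f_{\bar j},\label{rho}\\
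\tau_{\bar j}&=G_{\bar j}-B_{\bar j}+\big(\bar g-\eta\tau-\eta p+\mu\big)f_{\bar j},\label{tau}\\
(pf_j)_{,\bar j}&=\bar d+e+(2-3\eta)p^2-(n+1)gp.\label{pf}
\end{align}
\end{lemma}

\begin{proof}
Insert the definitions of $D_{ij}$ and $E_{i\bar j}$ in $p_{\bar j}=f_if_{\bar i\bar j}+f_{i\bar j}f_{\bar i}$ to get \eqref{p}. Then \eqref{rho} and \eqref{pf} follow from \eqref{eqf}. For \eqref{tau}, subtract $g_{\bar j}=F_{\bar j}+B_{\bar j}-\eta gf_{\bar j}$ from \eqref{rho}.
\end{proof}

\begin{lemma}\label{invariance}
We have
\begin{align}
D_{j,\bar j}&=\|D\|^2-2(n+\eta)d+(n+2)(a-2e+2\eta p^2)+\mathscr R,\label{D}\\
E_{j,\bar j}&=\|E\|^2-2\eta e-(n-1)\bar a,\label{E}\\
\Im F_{j,\bar j}&=-\eta\Im a.\label{F}
\end{align}
\end{lemma}

\begin{proof}
Let $\varphi=\ee^{\eta f}/\eta$. Then
\[
\varphi_{ij}=\ee^{\eta f}(D_{ij}+2f_if_j),\qquad
\varphi_{i\bar j}=\ee^{\eta f}(E_{i\bar j}-g\delta_{ij}),\qquad
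\varphi_{\bar ji}=\ee^{\eta f}(E_{i\bar j}-\bar g\delta_{ij}).
\]
Hence $P_j\varphi=-n\ee^{\eta f}F_j$, and \eqref{F} says that $P\varphi$ is real.

By the last rule in \eqref{comm}, $(\varphi_{\bar ij}-\frac1n\varphi_{\bar kk}\delta_{ij})_{,i}=\frac{n-1}{n}P_j\varphi$. That is,
\[
E_{j\bar i,i}=-\eta E_j-(n-1)F_j .
\]
Since $E_{j\bar i}f_{i\bar j}=\|E\|^2-\eta e$, the conjugate of this equation gives \eqref{E}.

The third and fourth rules in \eqref{comm}, with $2\I\,\varphi_0=\ee^{\eta f}(\bar g-g)$, give
\[
\ee^{-\eta f}\varphi_{ij\bar i}=F_j-(n+1)(g_j+\eta gf_j)+R_{j\bar k}f_k .
\]
Here $g_j+\eta gf_j=2(D_j+E_j)-F_j-B_j+2(g-\eta p+\mu)f_j$, by $g=2\rho-\bar g$ and \eqref{rho}. Differentiating the formula for $\varphi_{ij}$ gives instead
\[
\ee^{-\eta f}\varphi_{ij\bar i}=D_{ij,\bar i}+\eta D_j+2E_j-2\big((n+1)g+\eta p\big)f_j .
\]
Comparing the two expressions and contracting with $f_{\bar j}$, we find
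\[
D_{ij,\bar i}f_{\bar j}=-(2n+2+\eta)d+(n+2)(a-2e+2\eta p^2)+\mathscr R .
\]
Adding $D_{ij}f_{\bar i\bar j}=\|D\|^2+(2-\eta)d$ proves \eqref{D}.
\end{proof}

Our first identity has order four. For $\nu\geqslant0$ write
\[
\langle w\rangle_\nu=\int_M\ee^{2(n-1+\eta+\nu)f}\,w,\qquad
\mathcal P_\nu=\Big\langle\Re a-2e+\frac{\nu^2}{n}p^2\Big\rangle_\nu .
\]

\begin{proposition}\label{four}
Let $c_\nu=2(n+2)\eta-(1-\nu)^2-\frac{n+2}{n}\nu^2$. Then
\begin{equation}\label{id4}
\Big\langle\sum_{i,j}|D_{ij}-(1-\nu)f_if_j|^2+\Re\mathscr R+c_\nu p^2\Big\rangle_\nu+(n+2)\mathcal P_\nu=0 .
\end{equation}
Moreover $\mathcal P_\nu\geqslant0$. More precisely, with $L_{i\bar j}=f_if_{\bar j}-\frac pn\delta_{ij}$ and $\psi=\ee^{(\eta+\nu)f}/(\eta+\nu)$,
\begin{equation}\label{Pnu}
\mathcal P_\nu=\frac1{n-1}\Big\langle\sum_{i,j}|E_{i\bar j}+\nu L_{i\bar j}|^2\Big\rangle_\nu\quad(n\geqslant2),\qquad
\mathcal P_\nu=\int_M\psi P\psi\quad(n=1).
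\end{equation}
\end{proposition}

\begin{proof}
For every $(1,0)$-form $V$, the divergence theorem gives
\[
\langle V_{j,\bar j}+2(n-1+\eta+\nu)V_jf_{\bar j}\rangle_\nu=0 .
\]
With $V_j=D_j$, the real part of this is \eqref{id4}. With $V_j=E_j$ it gives
$(n-1)\langle\Re a-2e\rangle_\nu=\langle\|E\|^2+2\nu e\rangle_\nu$.
As $E_{i\bar j}L_{j\bar i}=e$ and $\sum|L_{i\bar j}|^2=\frac{n-1}{n}p^2$, this proves \eqref{Pnu} for $n\geqslant2$.

If $n=1$, then $\psi_{\bar11}=\ee^{(\eta+\nu)f}(\nu p-\bar g)$, so
\begin{equation}\label{Ppsi}
P_1\psi=\ee^{(\eta+\nu)f}\big(\nu p_1+\nu(\eta+\nu)pf_1-\nu\bar gf_1-F_1\big).
\end{equation}
Integration by parts gives $\langle\Re p_1f_{\bar1}\rangle_\nu=\langle\rho p-(\eta+2\nu)p^2\rangle_\nu$. Therefore
\[
\int_M\psi P\psi=-\Re\int_M(P_1\psi)\psi_{\bar1}=\langle\Re a+\nu^2p^2\rangle_\nu .\qedhere
\]
\end{proof}

The second identity has order six. It is a variant of the identities of \cite{JL88} and \cite{MOW}. The last term of the form $V$ below produces a multiple of $pf_0^2$. It was used in \cite{MOW} for $n=1$, and here it controls $\Im\mathscr R$. For $(1,0)$-forms write
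\[
(V,V')=\Re V_jV'_{\bar j},\qquad |V|^2=(V,V),\qquad
\mathcal L[V]=\Re\big(V_{j,\bar j}+2(n-1+\eta)V_jf_{\bar j}\big).
\]
Note that $\langle\mathcal L[V]\rangle_0=0$. Put
\[
\Gamma=\rho+\eta p+\mu,\quad S_j=D_j+E_j,\quad U_j=D_j-E_j,\quad X_j=pf_j,\quad Y_j=-\tau f_j .
\]

\begin{proposition}\label{six}
Let $V_j=(\Gamma+\tau)D_j+(\Gamma+5\tau)E_j-3\tau F_j-\eta\tau pf_j$. Then
\begin{equation}\label{id6}
\begin{split}
\mathcal L[V]={}&\Gamma\big(\|D\|^2+\|E\|^2+(2n+3)\eta p^2+\Re\mathscr R\big)+2\eta^2p^3-2\eta H\Re(d+e)\\
&+(1+\eta)|S|^2+(3G-2U,G)+(n+1)\eta|Y|^2\\
&+\eta\big(4U-7G-2(1+\eta)S,\,X\big)+\frac\eta2(S+U,Y)\\
&+\big(B,\,2U-3G+\eta X+(n+1)Y\big).
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
Let $w=2\eta\big((2+\eta)p+H\big)$. By Lemma \ref{first},
\begin{align*}
\Gamma_{\bar j}&=(1+\eta)S_{\bar j}+\big(\Gamma-w+2\eta p+(1+\eta)\tau\big)f_{\bar j},\\
\tau_{\bar j}&=G_{\bar j}-B_{\bar j}+\big(\Gamma-2\eta p+(1-\eta)\tau\big)f_{\bar j}.
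\end{align*}
Since $\tau$ is imaginary, only $\Im F_{j,\bar j}$ enters $\mathcal L[\tau F]$. Lemma \ref{invariance} and \eqref{pf} give
\begin{align*}
\mathcal L[(\Gamma+\tau)D]={}&\Gamma\big(\|D\|^2+2(n+2)\eta p^2+\Re\mathscr R\big)+(n+1)(B,Y)-w\Re d\\
&+\big(D,(1+\eta)S+G-B\big)-2(n+2)\Gamma e+(n+2)\Re\big[(\Gamma+\tau)a\big],\\
\mathcal L[(\Gamma+5\tau)E]={}&\Gamma\|E\|^2+\big(E,(1+\eta)S+5G-5B\big)\\
&+\big(2(n+2)\Gamma-w-8\eta p\big)e-(n-1)\Re\big[(\Gamma-5\tau)a\big],\\
\mathcal L[-3\tau F]={}&-3(F,G-B)-3\Re\big[(\Gamma-2\eta p+(2n-1)\tau)a\big],\\
\mathcal L[-\eta\tau X]={}&\eta\big[(n+1)|Y|^2+(D,Y)-(G-B,X)-(\Gamma-2\eta p)p^2\big].
\end{align*}
In the sum, the multiples of $\Gamma e$, $\Gamma\Re a$ and $\Re(\tau a)$ cancel. To obtain \eqref{id6}, use $D+5E-3F=3G-2U$ and
\[
6\eta p\Re a-8\eta pe-w\Re(d+e)=\eta\big(4U-6G-2(1+\eta)S,X\big)-2\eta H\Re(d+e).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}

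The assumption on $\lambda$ means $0<\mu\leqslant\frac12$, so every term on the right of \eqref{R} is nonnegative. Also $\alpha\leqslant\alpha_*$ is equivalent to $\eta\geqslant\frac1{4(n+1)}$. It is enough to show that $p\equiv0$. We distinguish three cases.

\medskip
\noindent\textbf{Case 1.} $1<\alpha<\alpha_*$.

Take $\nu=\frac{n}{2(n+1)}$. Then
\[
c_\nu=2(n+2)\Big(\eta-\frac1{4(n+1)}\Big)>0 .
\]
All terms in \eqref{id4} are nonnegative, so $p\equiv0$.

\medskip
\noindent\textbf{Case 2.} $\alpha=\alpha_*$.

Suppose that $p\not\equiv0$, and keep $\nu=\frac n{2(n+1)}$. Now $c_\nu=0$, and \eqref{id4} gives
\[
D_{ij}=(1-\nu)f_if_j,\qquad\mathcal P_\nu=0,\qquad\Re\mathscr R=0 .
\]
By \eqref{R}, $b$ is real and $b\leqslant0$, as in the linear equality case \cite{LW}. Hence $\mathscr R=0$. By \eqref{Pnu} we have $E_{i\bar j}=-\nu L_{i\bar j}$, both sides being zero if $n=1$. Thus
\[
D_j=\frac{n+2}{2(n+1)}\,pf_j,\qquad E_j=-\frac{n-1}{2(n+1)}\,pf_j,
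\]
and $d,e,\|D\|^2,\|E\|^2$ are real constant multiples of $p^2$. Below, $k_1,\dots,k_4$ are real constants. Comparing \eqref{D} with \eqref{pf} gives
\begin{equation}\label{a}
a=-\tfrac12gp+k_1p^2 .
\end{equation}

We claim that $\tau p\equiv0$. If $n\geqslant2$, the imaginary parts of \eqref{E} and \eqref{pf} give $\Im a=\frac12p\Im g$, and the claim follows from \eqref{a}. If $n=1$, then $\nu=\frac14$ and $p_{\bar1}=(k_2p-g)f_{\bar1}$ by \eqref{p}. So \eqref{Ppsi} and \eqref{a} give
\[
(P_1\psi)f_{\bar1}=\ee^{(\eta+\nu)f}(k_3p-\tau)p .
\]
From $0=\mathcal P_\nu=-k_3\langle p^2\rangle_\nu$ we get $k_3=0$. Since $P\geqslant0$ and $\int\psi P\psi=0$, we also have $P\psi=0$. Therefore
\[
0=-\int_Mp\,P\psi=\Re\int_M(P_1\psi)p_{\bar1}=\int_M\ee^{(\eta+\nu)f}p\,|\tau|^2,
\]
which proves the claim.

On the open set $\{p>0\}$ we thus have $\tau=0$. Contracting \eqref{tau} with $f_j$ and using \eqref{a}, we obtain there
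\[
b=d+e-a+(\rho-\eta p+\mu)p=\big(\tfrac32H+\mu+k_4p\big)p .
\]
The set where $u$ attains its maximum is not open, and $u$ is locally constant in the interior of $\{p=0\}$. So some maximum point of $u$ lies in the closure of $\{p>0\}$. At that point $p=0$, and $H\geqslant0$ because $\Delta u\leqslant0$. Hence $b>0$ at nearby points of $\{p>0\}$. This contradicts $b\leqslant0$.

\medskip
\noindent\textbf{Case 3.} $\alpha_*<\alpha<\frac{n+2}{n}$.

Here $0<\eta<\frac18$ and $C=12(n+1)^2/\eta$. We estimate the right side of \eqref{id6}.

Write $\Gamma=(1+\eta)p+h$ with $h=H+\mu$. By \eqref{eqf}, $H>-\frac23\mu$, so $h\geqslant\frac\mu3$ and $|H|\leqslant2h$. As $|d|\leqslant p\|D\|$ and $|e|\leqslant p\|E\|$,
\[
h\big(\|D\|^2+\|E\|^2+5\eta p^2\big)-2\eta H\Re(d+e)\geqslant(5\eta-8\eta^2)hp^2\geqslant0 .
\]
Next, $p(\|D\|^2+\|E\|^2)\geqslant\frac12(|S|^2+|U|^2)$ and $p^3=|X|^2$. With $N=U-2G$ we obtain
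\[
\mathcal L[V]\geqslant\Gamma\Re\mathscr R+\mathbf Q+\big(B,\,2N+G+\eta X+(n+1)Y\big),
\]
where
\begin{align*}
\mathbf Q={}&(1+\eta)\big[\tfrac32|S|^2-2\eta(S,X)+5\eta|X|^2\big]+\tfrac12|N|^2+|G|^2+2\eta|Y|^2\\
&+\eta(4N+G,X)+\tfrac\eta2(S+N+2G,Y).
\end{align*}
The square bracket is at least $|S|^2+(5\eta-2\eta^2)|X|^2$. Moreover
\begin{align*}
\eta(4N+G,X)&\geqslant-\tfrac14\big(|N|^2+|G|^2\big)-17\eta^2|X|^2,\\
\tfrac\eta2(S+N+2G,Y)&\geqslant-\tfrac{3\eta}{8}\big(|S|^2+|N|^2+|G|^2\big)-\eta|Y|^2 .
\end{align*}
Since $\eta<\frac18$, it follows that $\mathbf Q\geqslant\frac15(|N|^2+|G|^2)+2\eta|X|^2+\eta|Y|^2$. Young's inequality now gives
\begin{equation}\label{point}
\begin{split}
\mathcal L[V]&\geqslant\Gamma\Re\mathscr R+\eta p^3-\Big(\frac{25+\eta}{4}+\frac{(n+1)^2}{4\eta}\Big)|B|^2\\
&\geqslant\Gamma\Re\mathscr R+\eta p^3-\frac{(n+1)^2}{2\eta}|B|^2 .
\end{split}
\end{equation}

Identity \eqref{id4} with $\nu=0$ shows that $\langle\Re\mathscr R\rangle_0\leqslant\langle p^2\rangle_0$. Using $\Gamma\geqslant p+\frac\mu3$ and \eqref{R}, we deduce
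\[
\langle\Gamma\Re\mathscr R\rangle_0\geqslant\frac\mu3\langle\Re\mathscr R\rangle_0+(1-2\mu)\langle p^2\rangle_0
\geqslant\frac16\langle\Re\mathscr R\rangle_0\geqslant\frac{C}{24}\langle|B|^2\rangle_0 .
\]
As $\frac C{24}=\frac{(n+1)^2}{2\eta}$, integration of \eqref{point} yields $0\geqslant\eta\langle p^3\rangle_0$. So $p\equiv0$, and Theorem \ref{main} is proved. \qed

\begin{proof}[Proof of Corollary \ref{FS}]
Let $\alpha=q-1$ and $\lambda=\frac{n}{2(q-2)}$. The embedding $HW^{1,2}\subset L^q$ is compact, so the quotient $\|u\|_q^{-2}\int(|\nabla u|^2+\lambda u^2)$ has a minimizer. If $u$ is any minimizer, a multiple of $|u|$ solves \eqref{equ} weakly, and it is smooth and positive by \cite[Section 5]{JL87}. By Theorem \ref{main}, $|u|$ is constant. Hence $\nabla u=0$ and $u$ is constant.
\end{proof}

\section{Theorem \ref{sharp}: the exponent $\alpha_*$ is optimal}

We first describe the manifolds. Let $\overline\Omega\subset\mathbb C$ be a smoothly embedded closed disc, with coordinate $\zeta=x+\I y$ and a smooth metric $\bg=W(\mathrm dx^2+\mathrm dy^2)$ of Gauss curvature $K$. From now on $\nabla$, $\nabla^2$ and $\Delta_\bg$ refer to $\bg$, while $\Delta$ is still the sub-Laplacian. A \emph{defining function} is smooth on $\overline\Omega$, positive in $\Omega$, and vanishes exactly to first order on $\partial\Omega$.

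For a defining function $\sigma$ put, near $\partial\Omega$,
\[
r[\sigma]=\frac{2\sigma}{\sqrt{|\nabla\sigma|^2-\sigma\Delta_\bg\sigma}},\qquad\text{so that}\qquad-(\ln\sigma)_{\zeta\bar\zeta}=\frac{W}{r[\sigma]^2}.
\]
Call a defining function $s$ \emph{admissible} if $s=\Lambda r[\sigma]$ near $\partial\Omega$ for some $\sigma$ and some constant $\Lambda>0$. In that case $|\nabla s|=2\Lambda$ on $\partial\Omega$. The function $\Lambda^2Ws^{-2}+(\ln\sigma)_{\zeta\bar\zeta}$ has compact support in $\Omega$, so it equals $\chi_{\zeta\bar\zeta}$ for a real $\chi\in C^\infty(\mathbb C)$. Then $\varrho=\sigma\ee^{-\chi}$ is a defining function with $-(\ln\varrho)_{\zeta\bar\zeta}=\Lambda^2Ws^{-2}$ in $\Omega$. Set
\begin{equation}\label{M}
M=\{(z,\zeta)\in\mathbb C^n\times\overline\Omega:|z|^2=\varrho(\zeta)\},\qquad
\theta=\frac{s}{\Lambda^2\varrho}\,\I(\bar\partial-\partial)(|z|^2-\varrho)\Big|_M .
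\end{equation}
This is a smooth hypersurface diffeomorphic to $\mathbb S^{2n+1}$, and $\theta$ is smooth and $U(n)$-invariant. The $U(n)$-invariant functions on $M$ are the functions of $\zeta$. Define
\[
\mathcal K[s]=Ks\,\bg-(n+1)\nabla^2s .
\]

\begin{lemma}\label{geometry}
Let $s$ be admissible. Then $(M,\theta)$ is strictly pseudoconvex, and the following hold.

(1) For functions of $\zeta$, the volume and the Dirichlet energy of $M$ are, up to a common constant factor, $s^{n-1}W\,\mathrm dx\,\mathrm dy$ and $\frac14\int_\Omega s^n(u_x^2+u_y^2)\,\mathrm dx\,\mathrm dy$.

(2) If $\sigma_1\geqslant\sigma_2$ are the eigenvalues of $\nabla^2s$, then $|\Tor(Z,\cdot)|\leqslant\frac18(\sigma_1-\sigma_2)|Z|$.

(3) If $K\leqslant0$ and $\mathcal K[s]\geqslant2(n+1)\kappa\,\bg$ for a constant $\kappa>0$, then
\[
\Ric(Z,Z)-2(n+1)|\Tor(Z,Z)|\geqslant(n+1)\kappa|Z|^2 .
\]
\end{lemma}

\begin{proof}
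Where $z=0$, the Levi form is a positive multiple of $|\mathrm dz|^2$. Where $z\neq0$, we have $\theta=s\theta'$ with
\[
\theta'=\Lambda^{-2}\I(\bar\partial-\partial)(\ln|z|^2-\ln\varrho).
\]
The Reeb field of $\theta'$ is a constant multiple of the generator of the rotations $z\mapsto\ee^{\I t}z$. So $\theta'$ is torsion-free. Its Levi form, connection and Ricci tensor are those of the K\"ahler quotient
\[
(\mathbb{CP}^{n-1},\Lambda^{-2}h_{FS})\times(\Omega,s^{-2}\bg),
\]
where $h_{FS}$ has potential $\ln|z|^2$. This gives strict pseudoconvexity and (1). The Ricci eigenvalues of $\theta'$ are $n\Lambda^2$ on the first factor, which is absent if $n=1$, and $\frac12(s^2K+s\Delta_\bg s-|\nabla s|^2)$ on the second.

Let $v=\frac12\ln s$. In a $\theta'$-unitary frame, the transformation laws of \cite{Lee} for $\theta=\ee^{2v}\theta'$ read
\begin{gather*}
2\I A_{ij}=-2v_{ij}+4v_iv_j,\\
R_{i\bar j}=R'_{i\bar j}-(n+2)(v_{i\bar j}+v_{\bar ji})-\big(v_{k\bar k}+v_{\bar kk}+4(n+1)v_kv_{\bar k}\big)\delta_{ij}.
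\end{gather*}
Choose the last frame vector along $\Omega$. Only the components of $v_i,v_{ij},v_{i\bar j}$ in this direction can be nonzero, and
\[
v_{k\bar k}=v_{\bar kk}=\tfrac18\big(s\Delta_\bg s-|\nabla s|^2\big),\qquad v_kv_{\bar k}=\tfrac1{16}|\nabla s|^2 .
\]
The $(2,0)$-Hessian of $s$ for $s^{-2}\bg$ is that for $\bg$ plus $2(\partial s)^2/s$. Hence $2\I A$ is the $(2,0)$-part of $-s^{-1}\nabla^2s$. It follows that $\Ric$ is block diagonal and that $\Tor$ lives on the second factor. For $\theta$-unit vectors $Z'$ and $Z''$ along the first and second factors,
\begin{gather*}
\Ric(Z',Z')=\frac{n(4\Lambda^2-|\nabla s|^2)}{4s}-\frac{\Delta_\bg s}{4},\\
\Ric(Z'',Z'')=\frac{Ks}{2}-\frac{n+1}{4}\Delta_\bg s,\qquad
2|\Tor(Z'',Z'')|=\frac{\sigma_1-\sigma_2}{4}.
\end{gather*}
This proves (2). Under the assumptions of (3),
\[
\Ric(Z'',Z'')-2(n+1)|\Tor(Z'',Z'')|=\tfrac12\big(Ks-(n+1)\sigma_1\big)\geqslant(n+1)\kappa .
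\]
Also $\nabla^2s\leqslant-2\kappa\bg$. So $|\nabla s|^2$ and $|\nabla s|^2+4\kappa s$ are nondecreasing along the flow of $-\nabla s$, and this flow carries every noncritical point to $\partial\Omega$. Thus $|\nabla s|^2+4\kappa s\leqslant4\Lambda^2$, which gives $\Ric(Z',Z')\geqslant n\kappa+\kappa$. The inequalities extend to $z=0$ by continuity.
\end{proof}

Admissibility can be arranged in a thin boundary layer. We use the usual regularized minimum $\smin(\xi_1,\xi_2)=\frac12(\xi_1+\xi_2-\phi(\xi_1-\xi_2))$, where $\phi$ is smooth and convex and $\phi(t)=|t|$ for $|t|\geqslant\delta/2$. It is concave and at most $\min(\xi_1,\xi_2)$. Its partial derivatives are nonnegative and have sum $1$.

\begin{lemma}\label{closing}
Let $K\leqslant0$ and $\mathcal K[s_1]\geqslant2(n+1)\bg$ on $\overline\Omega$. Suppose that $s_1-\delta$ is a defining function for some $\delta>0$. Then there is an admissible $s\leqslant s_1$ with $\mathcal K[s]\geqslant2(n+1)\bg$ and $s=s_1$ on $\{s_1\geqslant2\delta\}$.
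\end{lemma}

\begin{proof}
Since $\nabla^2s_1<0$, the curve $\partial\Omega$ has positive geodesic curvature $k$. Let $\sigma$ equal the distance to $\partial\Omega$ near the boundary. Then $r=r[\sigma]=2\sigma-k\sigma^2+O(\sigma^3)$, so $\nabla^2r=-2k\bg$ on $\partial\Omega$. Hence $\mathcal K[r]$ is positive definite on a closed collar contained in $\{s_1<2\delta\}$.

Choose $\Lambda$ so large that $\mathcal K[\Lambda r]\geqslant2(n+1)\bg$ on the collar and $\Lambda r>s_1+\delta$ on its inner edge. Put $s=\smin(\Lambda r,s_1)$ on the collar and $s=s_1$ elsewhere. This function is smooth, positive in $\Omega$, and equal to $\Lambda r$ near $\partial\Omega$. By the properties of $\smin$ and $K\leqslant0$, the form $\mathcal K[s]$ is at each point of the collar at least a convex combination of $\mathcal K[\Lambda r]$ and $\mathcal K[s_1]$.
\end{proof}

Next we find a one-dimensional model. This is where $\alpha_*$ enters. If $W$ and $s_0$ depend only on $x$, then $\mathcal K[s_0]$ is diagonal. We denote its eigenvalue in the $x$-direction by
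\[
\kappa_0=Ks_0-\frac{n+1}{W}\Big(s_0''-\frac{W'}{2W}s_0'\Big),\qquad K=-\frac{(\ln W)''}{2W}.
\]
Write $\Phi(u)=u^\alpha-\lambda u$, $J=\frac14s_0^n$ and $m=s_0^{n-1}W$.

\begin{lemma}\label{model}
Let $\alpha>\alpha_*$ and $\lambda>0$. There are an interval $[x_0,x_1]$ and smooth functions $W>0$, $u_0>0$ and $s_0$ on it with the following properties. The function $s_0$ is positive inside and has simple zeros at both ends. On $[x_0,x_1]$ one has $K<0$, $\kappa_0>2(n+1)$, $u_0'>0$ and
\begin{equation}\label{ode}
(Ju_0')'+m\,\Phi(u_0)=0 .
\end{equation}
\end{lemma}

\begin{proof}
Replacing $(W,u_0,\lambda)$ by $(cW,c^{-1/(\alpha-1)}u_0,\lambda/c)$ preserves \eqref{ode} and divides $\kappa_0$ by $c$. So we may choose $\lambda$ freely, provided that we make $\min\kappa_0/\lambda$ arbitrarily large.

Let $k=2n+1$. For $\alpha_0\in(\alpha_*,\alpha)$ put
\[
\gamma=k\alpha_0-2n-2,\qquad \ell=\frac{2\gamma-4}{k}.
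\]
As $\alpha_0\downarrow\alpha_*$, we have $\ell\to(4n+8)/k^2<(8n+7)/k^2=\alpha_*-1$. So we can fix $\alpha_0$ and $\ell'$ with $0<\ell<\ell'<\alpha-1$. For small $\delta>0$ set
\begin{gather*}
\lambda=\delta^{\ell'},\qquad W=x^{-2\gamma},\qquad u_0=\delta+x^k,\\
s_0=\frac{4}{nk^2}\,\frac{I(x^k)}{x^2},\qquad I(t)=\int_t^1\xi^{-\ell-2}\Phi(\delta+\xi)\,\mathrm d\xi .
\end{gather*}
We have $\Phi(\delta)<0<\Phi(1+\delta)$, and $\Phi$ changes sign once. Also $I(t)\to-\infty$ as $t\downarrow0$. Hence $I$ is positive on an interval $(t_0,1)$, $t_0>0$, with simple zeros at its ends. Take $x_0=t_0^{1/k}$ and $x_1=1$.

Here $K=-\gamma x^{2\gamma-2}<0$, and
\[
s_0'=-\frac{2s_0}{x}-\frac{4}{nk}x^{-2n-2\gamma}\Phi(u_0).
\]
This is equivalent to $s_0u_0''+ns_0'u_0'+4W\Phi(u_0)=0$, which gives \eqref{ode}. Differentiating once more,
\[
s_0''+\frac\gamma xs_0'=(6-2\gamma)\frac{s_0}{x^2}-\frac4nx^{-2\gamma}\Theta,\qquad
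\Theta=\Phi'(u_0)-\alpha_0\frac{\Phi(u_0)}{t},\quad t=x^k .
\]
Since $k\gamma-6(n+1)=k^2(\alpha_0-\alpha_*)$, we arrive at
\begin{equation}\label{kappa}
\frac n4\kappa_0=(\alpha_0-\alpha_*)\,t^\ell I(t)+(n+1)\Theta .
\end{equation}
The first term is nonnegative on $[t_0,1]$. For the second,
\[
t\Theta=u_0^{\alpha-1}\big((\alpha-\alpha_0)u_0-\alpha\delta\big)+\lambda\big((\alpha_0-1)u_0+\delta\big).
\]
The first summand is bounded below by $-O(\delta^\alpha)=-o(\lambda\delta)$, and the second is at least $\alpha_0\lambda\delta$. So $\Theta\geqslant\lambda\delta/t>0$ for small $\delta$.

Fix $N>1$, and let $c$ denote positive constants independent of $\delta$. If $t\leqslant\delta/N$, then $\Theta\geqslant N\lambda$. If $t\geqslant\frac12$, then $\Theta\geqslant c$. If $\delta/N\leqslant t\leqslant\frac12$, then
\[
I(t)\geqslant\int_{1/2}^1\xi^{\alpha-\ell-2}\,\mathrm d\xi-\lambda(1+N)\int_{\delta/N}^\infty\xi^{-\ell-1}\,\mathrm d\xi\geqslant c
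\]
for small $\delta$, because $\ell'>\ell$. For the same reason $t^\ell I(t)\geqslant c(\delta/N)^\ell\geqslant N\lambda$ in this range. As $N$ is arbitrary, \eqref{kappa} shows that $\min\kappa_0/\lambda\to\infty$ as $\delta\to0$.
\end{proof}

Let $\mathcal H_1$ be the space of functions on $(x_0,x_1)$ with $\int(J\varphi'^2+m\varphi^2)\,\mathrm dx<\infty$. The weights are comparable to Jacobi weights. So $C^\infty[x_0,x_1]$ is dense in $\mathcal H_1$, and $\mathcal H_1$ embeds compactly in $L^2(m)$.

\begin{lemma}\label{nondeg}
In Lemma \ref{model} one may require in addition that the quadratic form $\int\big(J\varphi'^2-m\Phi'(u_0)\varphi^2\big)\mathrm dx$ have trivial kernel in $\mathcal H_1$.
\end{lemma}

\begin{proof}
The linearized equation has a regular singular point at $x_0$ with exponents $0$ and $1-n$, and its unbounded solutions have infinite energy. So the kernel has dimension at most one. Suppose that it is spanned by $\varphi\neq0$.

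By \eqref{ode}, $\int m\Phi(u_0)=0$, so the set $\{\Phi(u_0)<0\}$ is nonempty. Take a nonzero smooth $\chi\geqslant0$ with compact support in this set and away from the endpoints. Put
\[
J_t=J+t\chi,\qquad m_t=m-t\,\frac{(\chi u_0')'}{\Phi(u_0)} .
\]
Then $u_0$ still solves \eqref{ode}. For small $t$ these weights come from a pair $(s_0,W)$ for which the strict inequalities of Lemma \ref{model} persist. The $t$-derivative of the zero eigenvalue is a positive multiple of
\[
\int\chi\Big[\varphi'^2-u_0'\Big(\frac{\Phi'(u_0)}{\Phi(u_0)}\varphi^2\Big)'\Big]
=\int\chi\Big[\Big(\varphi'-\frac{\Phi'(u_0)}{\Phi(u_0)}u_0'\varphi\Big)^2-\frac{\Phi''(u_0)}{\Phi(u_0)}u_0'^2\varphi^2\Big].
\]
This is positive, since $\Phi''>0>\Phi$ on the support of $\chi$. Hence the kernel is trivial for small $t\neq0$.
\end{proof}

We now thicken the interval. The persistence of a nondegenerate solution on a thin domain is a classical idea; compare \cite{HR}. The uniform estimates that we need come from Corollary \ref{FS}.

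\begin{proof}[Proof of Theorem \ref{sharp}]
\textbf{Step 1: the manifolds.} Take the data of Lemma \ref{nondeg}. For $|y|<\varepsilon$ let
\[
l(y)=\ln(1-y^2/\varepsilon^2),\qquad s_1=s_0(x)+\varepsilon l(y).
\]
We have $l'^2\leqslant-l''$ and $-l''\geqslant2\varepsilon^{-2}$. So, with $c$ independent of $\varepsilon$,
\[
\nabla^2l=l''\,\mathrm dy^2-\frac{W'}{W}l'\,\mathrm dx\,\mathrm dy\leqslant-\varepsilon^{-2}\mathrm dy^2+c\,\mathrm dx^2 .
\]
Since $Kl\geqslant0$ and $\kappa_0>2(n+1)$, for small $\varepsilon$ we get
\[
\mathcal K[s_1]\geqslant\mathcal K[s_0]+(n+1)\big(\varepsilon^{-1}\mathrm dy^2-c\varepsilon\,\mathrm dx^2\big)\geqslant2(n+1)\bg .
\]
The set $\overline\Omega_\varepsilon=\{s_1\geqslant\varepsilon\}$ is a smooth closed disc with defining function $s_1-\varepsilon$. Lemma \ref{closing} with $\delta=\varepsilon$ gives an admissible $s_\varepsilon$ on it. By Lemma \ref{geometry}, the corresponding manifold $M_\varepsilon$ satisfies $(\mathrm H_0)$.

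Substitute $y=\varepsilon\hat y$, and regard $\Omega_\varepsilon$ as a subset of $\mathcal O=(x_0,x_1)\times(-1,1)$. Put $J_\varepsilon=\frac14s_\varepsilon^n$ and $m_\varepsilon=s_\varepsilon^{n-1}W$ on $\Omega_\varepsilon$, and extend both by zero. They are uniformly bounded and converge to $J$ and $m$ uniformly on compact subsets of $\mathcal O$. Up to a common factor, the volume and energy of $M_\varepsilon$ are
\[
m_\varepsilon\,\mathrm dx\,\mathrm d\hat y,\qquad\mathcal E_\varepsilon(w)=\int_{\mathcal O}J_\varepsilon\big(w_x^2+\varepsilon^{-2}w_{\hat y}^2\big).
\]
The total volumes converge to a positive number. So Corollary \ref{FS} with $q=\alpha_*+1$ gives
\begin{equation}\label{unif}
\|w\|^2_{L^q(m_\varepsilon)}\leqslant c\big(\mathcal E_\varepsilon(w)+\lambda\|w\|_{L^2(m_\varepsilon)}^2\big)
\end{equation}
with $c$ independent of $\varepsilon$. Let $\mathcal G_\varepsilon=(\lambda-\Delta)^{-1}$, acting on invariant functions on $M_\varepsilon$. Fix a finite $q_1>\max\{2,q/(q-2)\}$. Stampacchia's truncation argument, applied with \eqref{unif}, gives a constant $c_0$ independent of $\varepsilon$ such that
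\begin{equation}\label{sup}
\|\mathcal G_\varepsilon h\|_\infty\leqslant c_0\|h\|_{L^{q_1}(m_\varepsilon)} .
\end{equation}

\textbf{Step 2: convergence of resolvents.} Let $\mathcal G_0$ be the inverse of $\lambda-m^{-1}\partial_xJ\partial_x$ with form domain $\mathcal H_1$. Define compact operators on $L^2(\mathcal O)$ by
\[
\mathcal T_\varepsilon h=\sqrt{m_\varepsilon}\;\mathcal G_\varepsilon\big(h|_{\Omega_\varepsilon}/\sqrt{m_\varepsilon}\big),\qquad
\mathcal T_0h=\sqrt m\;\mathcal G_0\big(h^\sharp/\sqrt m\big),
\]
where $h^\sharp$ is the average of $h$ in $\hat y$. We claim that $\mathcal T_\varepsilon\to\mathcal T_0$ in norm. It suffices to show that $h_\varepsilon\rightharpoonup h$ implies $\mathcal T_\varepsilon h_\varepsilon\to\mathcal T_0h$ strongly.

For $w_\varepsilon=\mathcal G_\varepsilon(h_\varepsilon/\sqrt{m_\varepsilon})$, the right side of \eqref{unif} is bounded. So a subsequence converges weakly in $H^1_{\rm loc}(\mathcal O)$ and strongly in $L^2_{\rm loc}(\mathcal O)$. The limit $w$ is independent of $\hat y$ and lies in $\mathcal H_1$. By \eqref{unif} and H\"older's inequality, $m_\varepsilon w_\varepsilon^2$ does not concentrate at $\partial\mathcal O$. Hence $\sqrt{m_\varepsilon}\,w_\varepsilon\to\sqrt m\,w$ in $L^2(\mathcal O)$, while $\sqrt{J_\varepsilon}\,\partial_xw_\varepsilon\rightharpoonup\sqrt J\,w'$. For $\varphi\in C^\infty[x_0,x_1]$ we may therefore pass to the limit in
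\[
\int_{\mathcal O}\big(J_\varepsilon\,\partial_xw_\varepsilon\,\varphi'+\lambda m_\varepsilon w_\varepsilon\varphi\big)=\int_{\mathcal O}\sqrt{m_\varepsilon}\,h_\varepsilon\varphi .
\]
This gives $\sqrt m\,w=\mathcal T_0h$ and proves the claim.

\textbf{Step 3: the solution.} Fix $N$ larger than both $\max u_0$ and $c_0\|u_0^\alpha\|_{L^{q_1}(\mathcal O,m)}$. Choose a nonnegative $\Psi\in C^1(\mathbb R)$ that equals $t_+^\alpha$ for $t\leqslant N$ and is constant for $t\geqslant N+1$. With $m_0=m$, put
\[
\mathcal N_\varepsilon(v)=\sqrt{m_\varepsilon}\,\Psi(v/\sqrt{m_\varepsilon}),\qquad v\in L^2(\mathcal O),\quad\varepsilon\geqslant0,
\]
with the value zero where $m_\varepsilon=0$. The derivative of $t\Psi(v/t)$ in $t>0$ is bounded uniformly in $v$. So the maps $\mathcal N_\varepsilon$, which are Lipschitz and uniformly bounded, converge uniformly to $\mathcal N_0$. By Step 2, the compact maps $\mathcal T_\varepsilon\mathcal N_\varepsilon$ converge uniformly to $\mathcal T_0\mathcal N_0$.

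The limit map fixes $v_0=\sqrt m\,u_0$. We have
\[
\mathcal N_0(v_0+h)-\mathcal N_0(v_0)=(\alpha u_0^{\alpha-1}+\omega_h)h,
\]
where $\omega_h$ is bounded and tends to zero in measure as $\|h\|_2\to0$. Thus $\omega_hh/\|h\|_2\rightharpoonup0$. Since $\mathcal T_0$ is compact, $\mathcal T_0\mathcal N_0$ is Fr\'echet differentiable at $v_0$, with derivative $h\mapsto\mathcal T_0(\alpha u_0^{\alpha-1}h)$. By Lemma \ref{nondeg}, $1$ is not an eigenvalue of this derivative. So $v_0$ is an isolated fixed point of Leray--Schauder index $\pm1$. It follows that $\mathcal T_\varepsilon\mathcal N_\varepsilon$ has fixed points $v_\varepsilon\to v_0$.

The functions $u_\varepsilon=v_\varepsilon/\sqrt{m_\varepsilon}$ on $\Omega_\varepsilon$ satisfy $u_\varepsilon=\mathcal G_\varepsilon\Psi(u_\varepsilon)\geqslant0$ and tend to $u_0$ in measure. They are therefore nonconstant for small $\varepsilon$. By bounded convergence and \eqref{sup}, also $u_\varepsilon<N$ for small $\varepsilon$. So $u_\varepsilon$ is a bounded, nonnegative, nonconstant weak solution of \eqref{equ} on $M_\varepsilon$. It is positive and smooth by the Harnack inequality and subelliptic regularity \cite[Section 5]{JL87}.
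\end{proof}

\section{Theorem \ref{critical}: failure of rigidity at the critical exponent}

Let $\alpha=\frac{n+2}{n}$ and $\lambda=\frac{n^2}{4}$. It suffices to find a manifold \eqref{M} that satisfies \eqref{H} strictly and carries a nonconstant positive solution. Indeed, multiplying $\theta$ by a constant slightly larger than $1$, and $u$ by a suitable constant, then preserves \eqref{H} and lowers $\lambda$.

We take $W\equiv1$. The function $\sigma_0=1-|\zeta|^2$ on the unit disc $\mathbb D$ satisfies $|\nabla\sigma_0|^2-\sigma_0\Delta_\bg\sigma_0\equiv4$. So $r[\sigma_0]=\sigma_0$, and \eqref{M} is the standard sphere. On it we have the Jerison--Lee solutions
\[
U_t=(\lambda\Pi_t)^{n/2},\qquad\Pi_t=\frac{1-t^2}{|1-t\zeta|^2},\qquad-1<t<1 .
\]
All functions below are even in $y$.

Let $\psi$ and $k$ be smooth near $\overline{\mathbb D}$, with $k$ constant near $\partial\mathbb D$. For small $\varepsilon$ put
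\[
\sigma_\varepsilon=\sigma_0+\varepsilon\psi,\qquad\Omega_\varepsilon=\{\sigma_\varepsilon>0\},\qquad s_\varepsilon=(1+\varepsilon k)\,r[\sigma_\varepsilon].
\]
Then $s_\varepsilon$ is admissible. In $C^2$ near $\overline{\mathbb D}$,
\[
s_\varepsilon=\sigma_0+\varepsilon\tilde\psi+O(\varepsilon^2),\qquad\tilde\psi=\psi+\sigma_0(h_\psi+k),
\]
where $h_\psi$ is smooth and depends linearly on $\psi$. Call $(\psi,k)$ \emph{good} if $\nabla^2\tilde\psi<0$ on $\overline{\mathbb D}$. Good pairs form a convex set. For a good pair and small $\varepsilon>0$, Lemma \ref{geometry} applies with $\kappa=1+c\varepsilon$, $c>0$, and gives $|\Tor|=O(\varepsilon)$. So \eqref{H} holds strictly for small $\varepsilon>0$, uniformly along any segment of good pairs.

\begin{lemma}\label{dense}
Every concave function on $\mathbb C$ that is even in $y$ is a uniform limit on $\overline{\mathbb D}$ of functions $\tilde\psi$ coming from good pairs.
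\end{lemma}

\begin{proof}
By mollifying and adding a small multiple of $\sigma_0$, we reduce to a smooth $\psi$ with $\nabla^2\psi<0$. Choose a constant $k_0$ so large that $h_\psi+k_0>0$ and $\psi+\sigma_0(h_\psi+k_0)$ has negative definite Hessian on $\overline{\mathbb D}$. Given $\delta>0$, define $k$ by
\[
\sigma_0(h_\psi+k)=\smin\big(\sigma_0(h_\psi+k_0),\delta\big).
\]
Then $k=k_0$ near $\partial\mathbb D$. The function $\tilde\psi=\smin\big(\psi+\sigma_0(h_\psi+k_0),\psi+\delta\big)$ has negative definite Hessian, and $|\tilde\psi-\psi|\leqslant\delta$ on $\overline{\mathbb D}$.
\end{proof}

By Lemma \ref{geometry}, invariant solutions of \eqref{equ} are critical points of
\[
\mathcal I_\varepsilon(u)=\int_{\Omega_\varepsilon}\Big(\frac18s_\varepsilon^n|\nabla u|^2+s_\varepsilon^{n-1}\mathcal V(u)\Big),\qquad
\mathcal V(u)=\frac\lambda2u^2-\frac{u_+^{\alpha+1}}{\alpha+1}.
\]
Let $\mathcal M(\psi,k)$ be the value of $\partial_t\partial_\varepsilon\mathcal I_\varepsilon(U_t)$ at $\varepsilon=0$, $t=\frac12$.

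\begin{lemma}\label{signs}
The functional $\mathcal M$ takes both signs on good pairs.
\end{lemma}

\begin{proof}
Put $w_1=\partial_t|\nabla U_t|^2$ and $w_2=\partial_t\mathcal V(U_t)$ at $t=\frac12$. The boundary moves with normal speed $\psi/2=\tilde\psi/2$. Hence
\[
\mathcal M=\frac n8\int_{\mathbb D}\tilde\psi\,\sigma_0^{n-1}w_1+
\begin{cases}(n-1)\displaystyle\int_{\mathbb D}\tilde\psi\,\sigma_0^{n-2}w_2,&n\geqslant2,\\[10pt]
\dfrac12\displaystyle\int_{\partial\mathbb D}\tilde\psi\,w_2,&n=1.\end{cases}
\]
This expression is continuous in $\tilde\psi\in C(\overline{\mathbb D})$. We have $\partial_t\mathcal V(U_t)=\frac{n\lambda}{2}U_t^2(1-\Pi_t)\,\partial_t\ln\Pi_t$. On $\partial\mathbb D$ it follows that $w_2$ has the sign of $(\frac12-x)(x-\frac45)$. So $w_2$ takes both signs there.

Let $\zeta_0\in\partial\mathbb D$ with $w_2(\zeta_0)\neq0$. In the formula for $\mathcal M$, replace $\tilde\psi$ by the concave function
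\[
-\big(\Re(\zeta\bar\zeta_0)-1+\delta\big)_+-\big(\Re(\zeta\zeta_0)-1+\delta\big)_+ .
\]
In $\overline{\mathbb D}$ it is supported in caps of height $\delta$ at $\zeta_0$ and $\bar\zeta_0$. As $\delta\to0$, the term containing $w_1$ is $O(\delta)$ times the term containing $w_2$. So the result has the sign of $-w_2(\zeta_0)$. Lemma \ref{dense} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{critical}]
We use a Lyapunov--Schmidt reduction; compare \cite{AM}. Take two good pairs on which $\mathcal M$ has opposite signs, and join them by a segment $(\psi_\xi,k_\xi)$, $\xi\in[0,1]$.

Pull the functionals back to $\mathbb D$ by diffeomorphisms $\overline{\mathbb D}\to\overline\Omega_{\varepsilon,\xi}$ that depend smoothly on $(\varepsilon,\xi)$, commute with conjugation, and equal the identity at $\varepsilon=0$. The pullback of $s_\varepsilon$ is $\sigma_0$ times a smooth positive function. Let $\mathcal H$ be the space of functions in $HW^{1,2}(\mathbb S^{2n+1})$ that depend only on $\zeta$ and are even in $y$. By the Folland--Stein embedding, we obtain a smooth family of $C^2$ functionals $\mathcal I_{\varepsilon,\xi}$ on $\mathcal H$. The pullback does not change $\partial_\varepsilon\mathcal I_\varepsilon(U_t)|_{\varepsilon=0}$, because each $U_t$ is a critical point of $\mathcal I_0$.

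Write $U=U_{1/2}$ and $\dot U=\partial_tU_t|_{t=1/2}$. The operator $\mathcal I_0''(U)$ is self-adjoint and Fredholm, with kernel $\mathbb R\dot U$. Indeed, a CR automorphism commuting with the symmetries reduces this statement to $t=0$. There the linearized operator is $-\Delta-\frac n2$. Its kernel consists of the real linear functions, and only the multiples of $x$ lie in $\mathcal H$.

By the implicit function theorem, for small $\varepsilon$ there are $w_{\varepsilon,\xi}\perp\dot U$ of norm $O(\varepsilon)$ and numbers $c(\varepsilon,\xi)$, both continuous in $\xi$, such that
\[
\operatorname{grad}\mathcal I_{\varepsilon,\xi}(U+w_{\varepsilon,\xi})=c(\varepsilon,\xi)\,\dot U .
\]
Pairing with $\dot U$ and using $\mathcal I_0''(U)\dot U=0$, we get
\[
c(\varepsilon,\xi)\|\dot U\|^2=\varepsilon\mathcal M(\psi_\xi,k_\xi)+o(\varepsilon).
\]
So for each small $\varepsilon>0$ there is $\xi$ with $c(\varepsilon,\xi)=0$, and then $u=U+w_{\varepsilon,\xi}$ is a critical point. It is nonconstant because it is close to $U$. Testing with $u_-$ shows that $u\geqslant0$. Averaging test functions over the symmetries shows that $u$ is a weak solution of \eqref{equ} on the corresponding manifold \eqref{M}. By the regularity theory for the critical equation \cite[Section 5]{JL87}, $u$ is smooth and positive. This manifold satisfies \eqref{H} strictly, as required.
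\end{proof}

\end{document}
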